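# On the Support of Capacity-Achieving Inputs for Peak-Limited Gaussian Channels with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that a finite constellation achieves the capacity of the peak-limited memoryless Gaussian channel. We show that his theorem does not extend to Gaussian channels with memory. If the noise spectrum has a zero of order greater than one, then every finite constellation is strictly suboptimal at every peak amplitude. Conversely, if the spectrum is Lipschitz and has no zero, then binary inputs are optimal at small amplitudes. For twice continuously differentiable spectra, a finite constellation therefore achieves capacity at some amplitude if and only if the spectrum has no zero.

Discreteness can fail even when the whitening filter has finite energy. For a class of such channels we prove that every closed alphabet that achieves capacity contains two intervals. We deduce that channels with finitely many taps can require arbitrarily large constellations at bounded signal-to-noise ratio.

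## I. Introduction

A capacity result is most useful when it also describes the signals that achieve capacity. Under an average power constraint, the optimal input of a Gaussian channel is Gaussian, with or without memory. Under a peak constraint the answer is quite different. For the channel

$$Y_i=X_i+Z_i,\qquad |X_i|\le A, \tag{1}$$

with independent and identically distributed Gaussian noise, Smith [1] showed that the optimal input takes finitely many values. His result has been developed in several directions:

- *The noise law and the cost.* Discreteness holds for many other memoryless channels [2], [3]. Das [4] and Fahs and Abou-Faycal [5] gave conditions for a bounded or unbounded support by comparing the input cost with the tail of the noise.
- *The number of points.* For unit noise variance, Dytso, Yagli, Poor and Shamai [6] proved that $O(A^2)$ points suffice as $A$ grows. A recent preprint [7] gives the exact order $A^{4/3}$.
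- *The dimension.* For memoryless vector channels the optimal support is known to be sparse [8]. Smith's proof rests on the identity theorem in one variable, and this is the obstacle to going further [9].
- *Memory.* In continuous time, two-level inputs attain the peak-limited capacity of every channel with a finite-energy filter [10], because the input may switch arbitrarily fast. For discrete-time intersymbol interference (ISI), the rates of prescribed inputs have been studied [11].

This leaves a basic question. Does some finite constellation always achieve the capacity of (1) when the Gaussian noise is colored? After whitening, this is the same question for the ISI channel. To our knowledge neither a proof nor a counterexample has appeared. We show that the answer is no.

Our contributions are the following:

1. If the noise spectrum has a zero of order greater than one, no finite constellation achieves capacity, whatever the amplitude (Theorem 1). One sample of memory is enough for this to happen.
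2. For a class of channels whose whitening filter has finite energy, every closed alphabet that achieves capacity contains two intervals (Theorem 2).
3. If the spectrum is Lipschitz and positive, binary inputs are optimal at small amplitudes (Theorem 3). Together with Theorem 1 this gives a dichotomy for smooth spectra (Corollary 1).
4. The required constellation size diverges as a spectrum approaches one of those in Theorems 1 and 2 from above (Theorem 4). Hence no bound in terms of the signal-to-noise ratio alone, as in [6], can hold for channels with memory.

The proofs compare two rates. At a spectral zero, the receiver measures one linear statistic of a block of length $\ell$ with an error probability that decays faster than exponentially. Replacing a block costs only $O(\ell)$ nats. An optimal input must therefore make good use even of very rare values of that statistic. Near the extreme value almost all symbols are pinned at $\pm A$, and we show that a finite constellation wastes the remaining ones. For memoryless channels, the principle that a thin noise tail forces an optimal input into remote regions appears in [4] and [5, Th. 2]. Section IV uses a block form of it.

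Section II gives the model and the assumptions, and Section III collects preliminary bounds. Section IV establishes a test for the suboptimality of an alphabet. The main results are proved in Section V and applied in Section VI. Section VII concludes.

## II. A Channel Model with Memory

We consider (1), where $Z$ is a stationary zero-mean Gaussian process independent of the input, with

$$\mathbb E Z_jZ_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i(j-k)\omega}S(\omega)\,d\omega .$$

The spectrum $S\ge0$ is even, $2\pi$-periodic, integrable and not almost everywhere zero. The covariance matrix $\Sigma_n$ of $n$ consecutive samples is then positive definite. Logarithms are natural.

For a nonempty closed alphabet $\mathcal A\subseteq[-A,A]$, let

$$C_n(\mathcal A)=\max_{X^n\in\mathcal A^n}I(X^n;Y^n),\qquad C(\mathcal A)=\lim_{n\to\infty}\frac{C_n(\mathcal A)}n=\sup_n\frac{C_n(\mathcal A)}n .$$

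The last equality holds because $C_n$ is superadditive, by Lemma 1(a) below. Since $Z$ is mixing, the usual coding arguments identify $C(\mathcal A)$ with the highest reliable rate for symbols in $\mathcal A$.

We write $C=C([-A,A])$ and say that $\mathcal A$ *achieves capacity* if $C(\mathcal A)=C$. In particular, if a stationary input has information rate $C$, the support of its marginal achieves capacity.

Let $\sigma_L^2>0$ be the least variance of

$$W_i=Z_i+\sum_{0<|j|\le L}f_jZ_{i+j} \tag{2}$$

over real coefficients $f_j$, and let $\sigma=\lim_L\sigma_L$. We use two classical results, in which $T_n(g)$ denotes the $n\times n$ Toeplitz matrix with symbol $g$.

- *Interpolation* [12]. We have $\sigma^{-2}=\frac1{2\pi}\int 1/S$, with $\sigma=0$ if the integral diverges. If $\sigma>0$, the conditional covariance of $(Z_1,\dots,Z_\ell)$ given all other samples is $T_\ell(1/S)^{-1}$.
- *Szegő's theorem* [13]. For integrable $g\ge0$, we have $\frac1n\log\det T_n(g)\to\frac1{2\pi}\int\log g$.

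Thus $\sigma^{-2}$ is the energy of the whitening filter, and $A^2/\sigma^2$ is the peak signal-to-noise ratio (SNR) of one symbol.

### A. Assumptions

Each of Theorems 1 to 3 uses one of the following conditions.

- **C1.** For some $\omega_0$ and some $\beta>1$, $S(\omega)=O(|\omega-\omega_0|^\beta)$ near $\omega_0$, and $S(\omega_0)=0$.
- **C2.** $S$ is continuous at a point $\omega_0$ with $S(\omega_0)=0$ and $\omega_0/\pi$ irrational, and $1/S\in L^p$ for some $p>1$.
- **C3.** $S\ge s_0>0$, and $S$ is Lipschitz with constant $s_1$.

## III. Preliminaries

### A. Bounds on mutual information

For a bounded random vector $U$, write $\mathcal I(U;\Sigma)=I(U;U+N)$, where $N\sim\mathcal N(0,\Sigma)$ is independent of $U$. This quantity is unchanged if $U$ is negated or shifted by a constant.

**Lemma 1.**

(a) If $U_1,\dots,U_r$ are independent, then $I(U_1,\dots,U_r;Y)\ge\sum_jI(U_j;Y)$.

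(b) $\mathcal I(U;\Sigma)$ is non-increasing in $\Sigma$, and $\mathcal I(\sum_jU_j;\sum_j\Sigma^{(j)})\le\sum_j\mathcal I(U_j;\Sigma^{(j)})$.

(c) If $U\in\mathbb R^n$ and $0<t\le1$, then $\mathcal I(U;t\Sigma)\le\mathcal I(U;\Sigma)+\frac n2\log\frac1t$.

(d) If $\Sigma^{-1}\preceq bI+P$ with $b>0$ and $P\succeq0$, and $U$ vanishes outside an index set $D$, then

$$\mathcal I(U;\Sigma)\le\frac b2\,\mathbb E|U|^2+\frac12\Big(\mathbb E|U|^2\sum_{i\in D}P_{ii}\Big)^{1/2}.$$

*Proof.* Part (a) is the chain rule. Part (b) is data processing: send each $U_j$ through its own independent noise and add the outputs. Part (c) follows from $h(U+\sqrt tN)\le h(U+N)$.

For (d), let $\Gamma=\mathbb EUU^{\mathsf T}$. The Gaussian entropy bound and the subadditivity of $\log\det(I+\cdot)$ on positive semidefinite matrices give

$$2\,\mathcal I(U;\Sigma)\le\log\det(I+b\Gamma)+\log\det(I+\Gamma^{1/2}P\Gamma^{1/2}).$$

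Apply $\log(1+x)\le x$ to the first term. By $\log(1+x)\le\sqrt x$, the second is at most the trace norm of $P^{1/2}\Pi_D\Gamma^{1/2}$, where $\Pi_D$ is the coordinate projection. The Cauchy–Schwarz inequality finishes the proof. ∎

Call $F\subseteq\{L+1,\dots,\ell-L\}$ *$L$-sparse* if its elements differ by more than $L$.

**Lemma 2.** Let $U\in\mathbb R^\ell$ vanish outside an $L$-sparse set $F$.

(a) If the $U_i$ are independent, then $\mathcal I(U;\Sigma_\ell)\ge\sum_{i\in F}\mathcal I(U_i;\sigma_L^2)$.

(b) If $\sigma>0$ and $t>0$, then $\mathcal I(U;t\Sigma_\ell)\le\sum_{i\in F}\big[\mathcal I(U_i;t\sigma^2)+\log(\sigma_L/\sigma)\big]$.

*Proof.* Let $Y=U+\sqrt tZ$. For $i\in F$, the optimal filter in (2), applied to $Y$, yields $U_i+\sqrt tW_i$. Apart from $Y_i$, it uses only outputs outside $F$. With $t=1$, part (a) follows from Lemma 1(a). For (b),

$$\mathcal I(U;t\Sigma_\ell)=h(Y_F|Y_{F^c})-h(\sqrt tZ_F|Z_{F^c})\le\sum_{i\in F}\Big[h(U_i+\sqrt tW_i)-\tfrac12\log(2\pi e\,t\sigma^2)\Big].$$

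Each summand equals $\mathcal I(U_i;t\sigma_L^2)+\log(\sigma_L/\sigma)$, and $\sigma_L\ge\sigma$. ∎

### B. Bounds on the cost of erasing symbols

Let $X\in[-A,A]^n$ be independent of $Z$. To *erase* an index set $D$ is to set those coordinates of $X$ to zero, which gives a vector $X^\circ$. The *cost* of the erasure is $h(X+Z)-h(X^\circ+Z)$. Using constants other than zero gives the same cost.

When $n=m\ell$, we divide $X$ into consecutive blocks $X^{(1)},\dots,X^{(m)}$ of length $\ell$.

**Lemma 3.**

(a) If $X_D$ takes finitely many values, the cost is at most $\sum_{i\in D}H(X_i)$.

(b) If $\sigma>0$, the cost is at most $\frac{|D|}2\log\frac{A^2+\mathbb EZ_0^2}{\sigma^2}$.

(c) If $\sigma>0$, erasing a set $\mathcal B$ of blocks costs at most $\sum_{k\in\mathcal B}\big[\mathcal I(X^{(k)};\Sigma_\ell)+\iota_\ell\big]$, where $\iota_\ell=o(\ell)$ depends only on $S$.

*Proof.* For (a), use $h(X+Z)\le h(X^\circ+Z|X_D)+H(X_D)$.

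For the other parts, put $Y=X+Z$. The cost equals $h(Y_D|Y_{D^c})-h(Z_D|Y_{D^c})$, and $h(Z_D|Y_{D^c})\ge h(Z_D|Z_{D^c})$. For any partition of $D$ into sets $D_k$, the cost is therefore at most

$$\sum_k\big[h(Y_{D_k})-h(Z_{D_k}\mid Z_j,\ j\notin D_k)\big].$$

Singletons give (b). Blocks give (c) with $\iota_\ell=\frac12\log\det\big(T_\ell(S)T_\ell(1/S)\big)$, which is $o(\ell)$ by Szegő's theorem. ∎

### C. A scalar problem

Suppose $\sigma>0$. For a nonempty closed set $\mathcal D\subseteq[0,2A]$ and $\lambda\ge0$, define

$$c_{\mathcal D}(\lambda)=\max_{\xi\in\mathcal D}\big[\mathcal I(\xi;\sigma^2)-\lambda\,\mathbb E\xi\big],\qquad c=c_{[0,2A]}.$$

These functions are Lipschitz in $\lambda$. The next lemma says that the optimal mass points sweep out an interval as $\lambda$ varies. It is proved in the Appendix.

**Lemma 4.** Let $A>3\sigma$ and $\varepsilon_A=\min\{\sigma/10,\,2A-6\sigma\}$. If $\mathcal D$ omits a point of $(2A-\varepsilon_A,2A)$, then $c_{\mathcal D}(\lambda)<c(\lambda)$ for some $\lambda>0$.

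## IV. A Test for Suboptimality

Throughout this section $S$ is continuous at $\omega_0$ and $S(\omega_0)=0$. Fix a phase $\chi$, and let $w_i=\cos(\omega_0i+\chi)$. Put $e_i=1$ if $w_i\ge0$, and $e_i=-1$ otherwise. For a block $x\in\mathbb R^\ell$, define

$$\xi_i=A-e_ix_i,\qquad d(x)=\frac1\ell\sum_{i=1}^\ell|w_i|\,\xi_i .$$

We call $d(x)$ the *deficiency* of $x$. For admissible blocks $\xi_i\in[0,2A]$, so a small deficiency means that $x$ is close to the extreme block $(Ae_i)_i$.

We have $d(x+z)=d(x)-T(z)$, where $T(z)=\frac1\ell\sum_iw_iz_i$. Let

$$\Phi_\ell(u)=\sum_{|j|\le\ell}\Big(1-\frac{|j|}\ell\Big)e^{\mathrm iju}$$

be the Fejér kernel. Fejér's theorem gives

$$\operatorname{Var}T(Z)\le\frac1{2\pi\ell}\int\Phi_\ell(\omega-\omega_0)S(\omega)\,d\omega=o(1/\ell).$$

Since $T(Z)$ is Gaussian, for all $\varepsilon,K>0$ and all large $\ell$,

$$\Pr(|T(Z)|>\varepsilon)\le e^{-K\ell}. \tag{3}$$

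The next proposition says that an alphabet which is suboptimal on blocks of small deficiency is suboptimal overall, however rare those blocks may be.

**Proposition 1.** Let $\mathcal A$ be closed, and assume that $\mathcal A$ is finite or that $\sigma>0$. Suppose there are constants $\gamma,\Delta>0$ and, for each large $\ell$, numbers $\mu,\alpha$ and a random block $\tilde X\in[-A,A]^\ell$ with the following properties.

(i) $\mathcal I(\tilde X;\Sigma_\ell)\ge(\alpha+\gamma)\ell$, and $\Pr(d(\tilde X)>\mu)\to0$ as $\ell\to\infty$.

(ii) For every $m$ and every input $X\in[-A,A]^{m\ell}$, the following holds. If the blocks in a set $\mathcal B$ lie almost surely in $\{x\in\mathcal A^\ell:d(x)\le\mu+\Delta\}$, then erasing them costs at most $\alpha\ell|\mathcal B|$.

Then $C(\mathcal A)<C$.

*Proof.* By Lemma 3(a) or (b), there is a finite $K_0$ such that erasing $\mathcal A$-valued symbols costs at most $K_0$ per symbol. In particular $C(\mathcal A)\le K_0$. Set

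$$K=K_0+\gamma,\qquad J=\lceil4K/\gamma\rceil,\qquad\varepsilon=\frac\Delta{2J},\qquad\eta=e^{-K\ell},\qquad\delta=\eta+\Pr(d(\tilde X)>\mu).$$

Fix $\ell$ so large that (3) holds, $\delta<1$, and $4+\delta K\ell\le\gamma\ell/4$. Let $m$ be arbitrary, let $X\in\mathcal A^{m\ell}$ be any input, and put $Y=X+Z$. We construct a better input.

*Step 1: choice of a threshold.* Define

$$G(t)=\eta+\frac{1-\eta}m\sum_{k=1}^m\Pr\big(d(X^{(k)})\le t\big).$$

This function is non-decreasing with values in $[\eta,1]$. Hence some $t\in\{\mu+2j\varepsilon:0\le j<J\}$ satisfies

$$\log\frac{G(t+2\varepsilon)}{G(t)}\le\frac{K\ell}J. \tag{4}$$

*Step 2: replacement of blocks.* Give each block an independent coin that shows heads with probability $\eta$. Label block $k$ as follows:

- $V_k=1$ if $d(X^{(k)})\le t$;
- $V_k=2$ if $d(X^{(k)})>t$ and its coin shows heads;
- $V_k=0$ otherwise.

Let $p_j=\frac1m\sum_k\Pr(V_k=j)$ and $p=p_1+p_2=G(t)$. Replace every block with $V_k\ne0$ by an independent copy of $\tilde X$. Call the new input $X'$, and put $Y'=X'+Z$.

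Given $X$, the output $Y$ is independent of $V$, so $I(V;Y)\le H(V)-H(V|X)$. Also $I(V;Y')=H(V)-H(V|Y')$. Therefore

$$h(Y')-h(Y)\ge\big[h(Y'|V)-h(Y|V)\big]+H(V|X)-H(V|Y'). \tag{5}$$

Condition on a value of $V$. First erase the blocks labeled 2, at a cost of at most $K_0\ell$ each. Then erase those labeled 1, at a cost of at most $\alpha\ell$ each by (ii). Inserting the new blocks raises the output entropy by their mutual information with $Y'$. By Lemma 1(a), this is at least $\mathcal I(\tilde X;\Sigma_\ell)$ per block. Thus

$$h(Y'|V)-h(Y|V)\ge m\ell(p_1\gamma-p_2K_0).$$

The coins give $H(V|X)\ge mp_2\log(1/\eta)=m\ell p_2K$. The first two terms on the right of (5) therefore total at least $m\ell p\gamma$.

*Step 3: the labels are cheap to decode.* Let $E_k$ be the indicator of $d(Y'^{(k)})\le t+\varepsilon$. Let $\kappa$ be an independent uniform block index. Write $E=E_\kappa$ and $U=\mathbf 1\{V_\kappa\ne0\}$. Then

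$$H(V|Y')\le mH(V_\kappa|E)\le m\big[p\log2+H(U|E)\big].$$

Since $t\ge\mu$, (3) gives $\Pr(U=1,E=0)\le p\delta$. If $E=1$, then either the coin shows heads, or the original block has deficiency at most $t+2\varepsilon$, or $|T(Z^{(\kappa)})|>\varepsilon$. Hence

$$\Pr(E=1)\le G(t+2\varepsilon)+\eta\le2G(t+2\varepsilon).$$

The binary entropy function satisfies $b\,h_2(a/b)\le a\log(eb/a)$, and the right side increases in both variables on $0<a\le b$. Applying this on $\{E=1\}$ and on $\{E=0\}$ gives

$$H(U|E)\le p\log\frac{2e\,G(t+2\varepsilon)}p+p\delta\log\frac e{p\delta}.$$

Using (4), $p\ge\eta$ and $\delta\log(e/\delta)\le1$, we obtain

$$H(V|Y')\le mp\Big(4+\frac{K\ell}J+\delta K\ell\Big)\le\frac{m\ell p\gamma}2 .$$

Substitution in (5) gives $h(Y')-h(Y)\ge m\ell\eta\gamma/2$, for every $m$ and every $X$. Letting $m\to\infty$ yields $C\ge C(\mathcal A)+\eta\gamma/2$. ∎

To apply the proposition we choose $\Lambda>0$ and put $\lambda_i=\Lambda|w_i|$, so that

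$$\sum_{i=1}^\ell\lambda_i\xi_i=\Lambda\ell\,d(x). \tag{6}$$

When $\omega_0/\pi$ is irrational we take $\chi=0$ and use two further facts.

- **(E)** By Weyl's theorem, the empirical law of $w_1,\dots,w_\ell$ tends to the law of $\cos\Theta$, with $\Theta$ uniform. So for $0\le x\le\Lambda$, the fraction of indices with $\lambda_i\le x$ has a limit in $[2x/(\pi\Lambda),\,x/\Lambda]$. For an interval $\Xi\subset(0,\Lambda)$, the fraction with $e_i=1$ and $\lambda_i\in\Xi$ has a limit of at least $|\Xi|/(\pi\Lambda)$.
- **(S)** Fix $L$ and $\Lambda_0$. For all large $\Lambda$ and every $\ell$, the set $F=\{L<i\le\ell-L:\lambda_i\le\Lambda_0\}$ is $L$-sparse. Indeed, $i,j\in F$ implies $|\sin\omega_0(i-j)|\le2\Lambda_0/\Lambda$.

## V. Main Results

**Theorem 1.** *Under C1, $C(\mathcal A)<C$ for every $A>0$ and every finite $\mathcal A\subset[-A,A]$.*

*Proof.* We may assume $1<\beta<3$. Take $f_j=(1-|j|/L)\cos\omega_0j$ in (2). Its transfer function is $\frac12[\Phi_L(\omega-\omega_0)+\Phi_L(\omega+\omega_0)]$, and $\Phi_L(u)\le\min\{L,\pi^2/(Lu^2)\}$ for $|u|\le\pi$. Hence

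$$\sigma_L^2\le\frac1{2\pi}\int\Phi_L(\omega-\omega_0)^2S(\omega)\,d\omega=O(L^{1-\beta}). \tag{7}$$

Enlarge $\mathcal A$ so that it contains $\pm A$. Let $M=|\mathcal A|$, and let $g$ be the least distance between its points. Each $\xi_i$ takes at most $M$ values, and its nonzero values are at least $g$. The Gibbs inequality gives

$$H(\xi_i)\le\lambda_i\mathbb E\xi_i+\log(1+Me^{-g\lambda_i}).$$

By Lemma 3(a) and (6), property (ii) of Proposition 1 holds with

$$\alpha=\frac M\ell\sum_{i=1}^\ell e^{-g\lambda_i}+\Lambda(\mu+\Delta). \tag{8}$$

It remains to construct $\tilde X$. We describe it through its coordinates $\xi_i$, which will be independent and will vanish outside an $L$-sparse set $F$.

*Case 1: $\omega_0/\pi$ is rational.* The sequence $w_i$ is periodic, so we can choose $\chi$ with $w_*=\min_i|w_i|>0$. Take $L$ large, with $\sigma_L\le2A$. Let $F$ consist of the multiples of $L+1$ in $(L,\ell-L]$. For $i\in F$, let $\xi_i$ be uniform on $\{0,\sigma_L\}$.

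Then $d(\tilde X)\le\sigma_L/L$, and we set $\mu=\Delta=\sigma_L/L$. By Lemma 2(a), for large $\ell$,

$$\mathcal I(\tilde X;\Sigma_\ell)\ge\frac{I_0\,\ell}{2L},$$

where $I_0>0$ is the information carried by a uniform $\{0,1\}$ input in unit Gaussian noise. With $\Lambda=2\log L/(gw_*)$, equations (7) and (8) give

$$\alpha\le\frac M{L^2}+\frac{4\sigma_L\log L}{gw_*L}=o(1/L).$$

For $L$ large enough, (i) holds with $\gamma=I_0/(4L)$.

*Case 2: $\omega_0/\pi$ is irrational.* By (7), choose $L$ such that

$$\frac12\log\frac{2A}{\sigma_L\sqrt{2\pi e}}\ge\frac{2M}g+8A+1 .$$

Take $F$ from (S), with $\Lambda_0=1$ and $\Lambda$ large. By (E), $\ell/(2\Lambda)\le|F|\le2\ell/\Lambda$ for large $\ell$. For $i\in F$, let $\xi_i$ be uniform on $[0,2A]$. Then $d(\tilde X)\le4A/\Lambda^2$, and we set $\mu=\Delta=4A/\Lambda^2$.

Since $\mathcal I(\xi_i;\sigma_L^2)\ge h(\xi_i)-\frac12\log(2\pi e\sigma_L^2)$, Lemma 2(a) gives

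$$\mathcal I(\tilde X;\Sigma_\ell)\ge\frac\ell\Lambda\Big(\frac{2M}g+8A+1\Big).$$

By (E), $\frac1\ell\sum_ie^{-g\lambda_i}$ tends to $\mathbb Ee^{-g\Lambda|\cos\Theta|}\le1/(g\Lambda)$. So $\alpha\le(2M/g+8A)/\Lambda$ for large $\ell$, and (i) holds with $\gamma=1/\Lambda$.

In both cases Proposition 1 applies. ∎

### A. Intervals in the support

Under C1 the whitening filter has infinite energy. We now show that discreteness can fail when the energy is finite, and that it then fails in a stronger sense.

**Theorem 2.** *Assume C2 and $A>3\sigma$. Every closed alphabet that achieves capacity contains $[-A,-A+\varepsilon_A]$ and $[A-\varepsilon_A,A]$, where $\varepsilon_A=\min\{\sigma/10,\,2A-6\sigma\}$.*

*Proof.* Suppose a closed set $\mathcal A$ does not contain both intervals. Since $C(-\mathcal A)=C(\mathcal A)$, we may assume that it omits an interior point of the first. We may also add $\pm A$ to it.

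Put $\mathcal D=A-\mathcal A$. By Lemma 4 and continuity, $c-c_{\mathcal D}\ge\nu>0$ on some bounded interval $\Xi\subset(0,\infty)$. Let $c_i=c_{\mathcal D}(\lambda_i)$ if $e_i=1$, and $c_i=c(\lambda_i)$ otherwise. Then $0\le c_i\le c(\lambda_i)$.

We use parameters $\theta\in(0,\frac12]$, $\Lambda_0=2^{j_0}>\sup\Xi$ with $j_0\ge1$, $L$, $\Lambda>\Lambda_0$ and $\Delta$, to be chosen in this order. Take $F$ from (S). All $o(\ell)$ terms refer to fixed parameters and are uniform over inputs.

*The new block.* For $i\in F$, let the $\xi_i$ be independent and attain $c(\lambda_i)$. Set the other $\xi_i$ to zero, and let $\mu=\mathbb Ed(\tilde X)+\Delta$. Chebyshev's inequality gives $\Pr(d(\tilde X)>\mu)\to0$. By Lemmas 2(a) and 1(c), together with (6) and (E),

$$\mathcal I(\tilde X;\Sigma_\ell)\ge\sum_{i\in F}c(\lambda_i)+\Lambda\ell(\mu-\Delta)-\frac\ell\Lambda\Lambda_0\log\frac{\sigma_L}\sigma-o(\ell). \tag{9}$$

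*Blocks over $\mathcal A$.* Let $X\in\mathcal A^\ell$ satisfy $d(X)\le\mu+\Delta$. By Lemma 3(b), setting the first and last $L$ values of $\xi_i$ to zero lowers $\mathcal I(X;\Sigma_\ell)$ by at most $O(L)=o(\ell)$. Assume this has been done.

Split the vector $(e_i\xi_i)_i$ into its restriction $U_F$ to $F$ and its restrictions $U_j$ to the sets

$$D_j=\{i\le\ell:2^j<\lambda_i\le2^{j+1}\},\qquad j\ge j_0 .$$

Only boundedly many $D_j$ are nonempty, since $\lambda_i\le\Lambda$. With $\theta_j=\theta/(2j^2)$ we have $\sum_j\theta_j<\theta$, so Lemma 1(b) gives

$$\mathcal I(X;\Sigma_\ell)\le\mathcal I\big(U_F;(1-\theta)\Sigma_\ell\big)+\sum_j\mathcal I(U_j;\theta_j\Sigma_\ell). \tag{10}$$

Consider the first term, and let $\Lambda_1=2A/\sigma^2$. For $i\in F$,

$$\mathcal I\big(\xi_i;(1-\theta)\sigma^2\big)\le c_i+\lambda_i\mathbb E\xi_i+\theta\,\mathbf 1\{\lambda_i\le\Lambda_1\}.$$

For $\lambda_i\le\Lambda_1$ this follows from Lemma 1(c). For $\lambda_i>\Lambda_1$, the left side is at most $\mathbb E\xi_i^2/\sigma^2\le\lambda_i\mathbb E\xi_i$. Lemma 2(b) and (E) now bound the first term of (10) by

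$$\sum_{i\in F}(c_i+\lambda_i\mathbb E\xi_i)+\frac\ell\Lambda\Big(\theta\Lambda_1+\Lambda_0\log\frac{\sigma_L}\sigma\Big)+o(\ell). \tag{11}$$

For the other terms, put $q_j=\sum_{i\in D_j}\lambda_i\mathbb E\xi_i$, so that $\mathbb E|U_j|^2\le2A\,2^{-j}q_j$. The interpolation formula gives, for every $b>0$,

$$\Sigma_\ell^{-1}\preceq T_\ell(1/S)\preceq bI+T_\ell\big((1/S-b)_+\big).$$

The last matrix has diagonal entries $r(b)=\frac1{2\pi}\int(1/S-b)_+$, and $r(b)=O(b^{1-p})$ by C2. Choose $b=b_j=\theta_j2^j/(2A)$. Lemma 1(d), the inequality $\frac12\sqrt{xy}\le\frac x2+\frac y8$, and (E) give

$$\mathcal I(U_j;\theta_j\Sigma_\ell)\le q_j+\frac{A\,|D_j|\,r(b_j)}{2^{j+2}\theta_j}\le q_j+\frac\ell\Lambda\cdot\frac{A\,r(b_j)}{2\theta_j}+o(\ell). \tag{12}$$

Let $r_*=\frac A2\sum_{j\ge j_0}r(b_j)/\theta_j$. For fixed $\theta$ the terms are $O(j^{2p}2^{-(p-1)j})$, so $r_*\to0$ as $j_0\to\infty$. By (6), (10)–(12) and Lemma 3(c), property (ii) holds with

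$$\alpha\ell=\sum_{i\in F}c_i+\Lambda\ell(\mu+\Delta)+\frac\ell\Lambda\Big(\theta\Lambda_1+\Lambda_0\log\frac{\sigma_L}\sigma+r_*\Big)+o(\ell). \tag{13}$$

*Comparison.* Subtracting (13) from (9) and using (E), we find

$$\mathcal I(\tilde X;\Sigma_\ell)-\alpha\ell\ge\frac\ell\Lambda\Big[\frac{\nu|\Xi|}\pi-\theta\Lambda_1-r_*-2\Lambda_0\log\frac{\sigma_L}\sigma-2\Lambda^2\Delta\Big]-o(\ell).$$

Choose $\theta$, then $j_0$, then $L$, then $\Lambda$ as required by (S), and finally $\Delta$. This can be done so that each of the four subtracted terms in the bracket is at most $\nu|\Xi|/(5\pi)$. Then (i) holds with $\gamma=\nu|\Xi|/(10\pi\Lambda)$, and Proposition 1 gives $C(\mathcal A)<C$. ∎

### B. A converse theorem

Without a spectral zero, a finite constellation is optimal at small amplitudes. The proof adapts a convexity argument that is familiar for memoryless channels (see [14]). The additional point is a bound that is uniform in the block length.

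**Theorem 3.** *Assume C3, and let $B=1/s_0+2s_1/s_0^2$. If $A^2B^2\,\mathbb EZ_0^2<1$, then $\{-A,A\}$ achieves capacity.*

*Proof.* Fix $n$. Let $P=\Sigma_n^{-1}$ and $D=\operatorname{diag}(1,\dots,n)$, and note that $\|P\|\le1/s_0$. The commutator $[D,\Sigma_n]$ is a Toeplitz matrix whose symbol has modulus $|S'|$. Hence $[D,P]=-P[D,\Sigma_n]P$ has norm at most $s_1/s_0^2$. It follows that $\sum_k(j-k)^2P_{jk}^2\le s_1^2/s_0^4$ for each $j$. By the Cauchy–Schwarz inequality, $\sum_k|P_{jk}|\le B$. Also $P_{jj}\ge1/\mathbb EZ_0^2$.

Let $X$ be optimal on $[-A,A]^n$, with output law $Q$. By the Karush–Kuhn–Tucker condition [8], $X$ is supported on the maximizers over the cube of

$$u(x)=D\big(\mathcal N(x,\Sigma_n)\,\|\,Q\big)=\tfrac12x^{\mathsf T}Px-\mathbb E_Z\log\mathbb E_X\exp\big(X^{\mathsf T}P(x+Z)-\tfrac12X^{\mathsf T}PX\big).$$

Differentiating twice gives

$$\partial_j^2u(x)=P_{jj}-\mathbb E_Z\operatorname{Var}\big((PX)_j\mid Y=x+Z\big)\ge\frac1{\mathbb EZ_0^2}-A^2B^2>0 .$$

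So $u$ is strictly convex in each coordinate, and its maximizers are vertices of the cube. This holds for every $n$. ∎

**Corollary 1.** *Let $S$ be twice continuously differentiable. A finite constellation achieves capacity for some $A>0$ if and only if $S$ has no zero.*

*Proof.* At a zero of $S$ the derivative vanishes, so C1 holds with $\beta=2$. If $S$ has no zero, C3 holds. ∎

### C. Spectra close to a zero

**Theorem 4.** *Fix $A$, and suppose that no finite constellation achieves capacity for the spectrum $S$. Let $S_k\to S$ in $L^1$, with $S_k\ge t_kS$ and $t_k\to1$. Let $M_k\le\infty$ be the least size of a constellation that achieves capacity for $S_k$. Then $M_k\to\infty$.*

*Proof.* Write $C^{(k)}$ for capacities under $S_k$. For a fixed bounded input of fixed length, mutual information is continuous in the noise covariance. Since capacity is a supremum over such inputs, $\liminf_kC^{(k)}\ge C$.

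If $\int\log S=-\infty$, independent uniform inputs and Szegő's theorem give $C=\infty$. The claim then follows from $\log M_k\ge C^{(k)}$.

Otherwise, suppose that $M_k$ is bounded along a subsequence. Along a further subsequence, optimal constellations $\mathcal A_k$ converge in Hausdorff distance to a finite set $\mathcal A$. Let $\tau_k\to0$ be positive bounds on these distances. For $X\in\mathcal A_k^n$, let $X'\in\mathcal A^n$ be its coordinatewise rounding. Fix $\theta\in(0,\frac12)$. Once $t_k\ge1-\theta$, Lemma 1(b) and (c) give

$$\mathcal I\big(X;T_n(S_k)\big)\le\mathcal I(X';\Sigma_n)+\frac n2\log\frac1{1-2\theta}+\mathcal I(X-X';\theta\Sigma_n).$$

By the Gaussian entropy bound and the concavity of $\log\det$, the last term is at most

$$\tfrac12\log\det(\theta\Sigma_n+\tau_kI)-\tfrac12\log\det(\theta\Sigma_n)+\tfrac12n\tau_k .$$

Divide by $n$ and apply Szegő's theorem:

$$C^{(k)}\le C(\mathcal A)+\frac12\log\frac1{1-2\theta}+\frac1{4\pi}\int\log\Big(1+\frac{\tau_k}{\theta S}\Big)+\frac{\tau_k}2 .$$

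Let $k\to\infty$, using dominated convergence, and then let $\theta\to0$. We obtain $C\le C(\mathcal A)$, a contradiction. ∎

## VI. Applications of the Theorems

### A. Moving-average noise

Let $Z_i=N_i-\rho N_{i-1}$, where the $N_i$ are independent standard Gaussian variables and $0\le\rho\le1$. The spectrum is $S_\rho(\omega)=|1-\rho e^{\mathrm i\omega}|^2$.

*Checking the conditions:* For $\rho=1$, C1 holds with $\omega_0=0$ and $\beta=2$. For $\rho<1$, C3 holds. Moreover $S_\rho=\rho S_1+(1-\rho)^2$, so Theorem 4 applies as $\rho\uparrow1$.

**Corollary 2.** *For $\rho=1$, no finite constellation achieves capacity at any amplitude. For each $\rho<1$, binary inputs are optimal at small amplitudes. At each fixed amplitude, the required constellation size tends to infinity as $\rho\uparrow1$.*

*Previous work:* The case $\rho=0$ is Smith's channel [1]. We know of no earlier result on the optimal alphabet when $\rho>0$.

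### B. A filter of finite energy

Let $S(\omega)=|\cos\omega-\cos1|^\beta$ with $0<\beta<1$.

*Checking the conditions:* The spectrum is continuous and vanishes at $\omega_0=1$, and $1/\pi$ is irrational. Also $1/S\in L^p$ for $p<1/\beta$. So C2 holds.

**Corollary 3.** *If $A>3\sigma$, no closed nowhere dense alphabet achieves capacity. The marginal support of any capacity-achieving stationary input contains two intervals.*

*Previous work:* In continuous time, two levels suffice for every filter of finite energy [10]. Corollary 3 shows that this has no discrete-time counterpart, even with countably many levels in a closed set.

### C. Filters with finitely many taps

Keep the spectrum $S$ of Section VI-B, and fix $A>3\sigma$. For $k\ge3$, choose an even trigonometric polynomial $P_k$ with

$$\min\{1/S,k\}-1/k\le P_k\le\min\{1/S,k\}.$$

*Checking the conditions:* Since $1/S\ge\frac12$, each $P_k$ is positive. The spectra $S_k=1/P_k$ satisfy $S_k\ge S$ and converge uniformly to $S$. By the Fejér–Riesz theorem, the whitening filter of $S_k$ has finitely many taps. Its energy is $\frac1{2\pi}\int P_k\le\sigma^{-2}$.

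**Corollary 4.** *There are channels with autoregressive noise, that is, with finite ISI after whitening, whose peak SNR is bounded and whose required constellation size is arbitrarily large.*

*Previous work:* For memoryless channels the required size is bounded by a function of the peak SNR [6], [7].

## VII. Conclusion

We showed that finite constellations need not achieve the capacity of peak-limited Gaussian channels with memory. A spectral zero of order greater than one rules them out at every amplitude. A milder zero at an irrational frequency forces intervals into the optimal alphabet once $A>3\sigma$. In both cases the zero lets the receiver recognize nearly extreme blocks, and an optimal input must use those blocks efficiently.

The gaps $C-C(\mathcal A)$ produced by the proofs are very small, and we make no claim about their true size. We also do not decide whether a single spectrum that is bounded away from zero can require an infinite alphabet. Theorem 4 shows only that no uniform bound holds over such spectra.

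## Appendix: Proof of Lemma 4

By scaling, take $\sigma=1$. Let $a\notin\mathcal D$ satisfy $\max\{6,\,2A-0.1\}<a<2A$. We find $\lambda>0$ for which the only maximizer in $c(\lambda)$ has a mass point at $a$. Since the maximum defining $c_{\mathcal D}(\lambda)$ is attained, this proves the lemma.

For $\tau\in\mathbb R$, let $\pi_\tau$ be the law on $\{0,a\}$ with $\pi_\tau(a)/\pi_\tau(0)=e^{a^2/2-a\tau}$, and let $Q$ be its output law. With $N$ standard Gaussian,

$$u(x):=D\big(\mathcal N(x,1)\,\|\,Q\big)=\frac{x^2}2-\log\pi_\tau(0)-g(x),\qquad g(x)=\mathbb E\log\big(1+e^{a(x+N-\tau)}\big).$$

An independent standard logistic variable $\mathcal L$ satisfies $\mathbb E(t+\mathcal L)_+=\log(1+e^t)$. Put $\zeta=N+\mathcal L/a$, whose density $f$ is even and log-concave. Then

$$g(x)=a\,\mathbb E(x-\tau+\zeta)_+,\qquad g'(x)=a\Pr(\zeta>\tau-x),\qquad g''(x)=af(x-\tau).$$

We have $\mathbb E(\mathcal L/a)^2=\pi^2/(3a^2)<0.092$. The Gaussian density $\varphi$ satisfies $|\varphi'|<0.25$ and $|\varphi''|<0.4$. Second-order Taylor expansion in $\mathcal L/a$ gives

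$$f(1)>0.22,\qquad\Pr(\zeta>-1)>0.82 .$$

Since $|f'|\le0.25$, it follows that $f(1.1)>1/6$. Also $\mathbb E(1+\zeta)_+\le1+\frac12\mathbb E|\zeta|<1.53$.

Consider the continuous function

$$\Psi(\tau)=u'(a)-\frac{u(a)-u(0)}a=\frac a2-g'(a)+\frac{g(a)-g(0)}a .$$

At $\tau=a$ we have $g'(a)=a/2$, so $\Psi(a)>0$. The bounds above give $\Psi(a-1)<-0.32a+1.53<0$. Choose $\tau\in(a-1,a)$ with $\Psi(\tau)=0$, and set

$$\lambda=u'(a)=a-g'(a)>0,\qquad\psi(x)=u(x)-u(0)-\lambda x .$$

Then $\psi(0)=\psi(a)=\psi'(a)=0$ and $\psi''(x)=1-af(x-\tau)$.

The set where $\psi''<0$ is an interval. It contains $[\tau-1.1,\tau+1.1]$, and hence $[a,2A]$. So for some $x_1\in[0,a)$, the function $\psi$ is convex on $[0,x_1]$ and strictly concave on $[x_1,2A]$. On the concave part it lies below its horizontal tangent at $a$. On the convex part it lies below its chord. Therefore $\psi\le0$ on $[0,2A]$, with equality only at $0$ and $a$.

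Finally, any $\xi\in[0,2A]$ with output law $Q_\xi$ satisfies

$$\mathcal I(\xi;1)-\lambda\mathbb E\xi=u(0)+\mathbb E\psi(\xi)-D(Q_\xi\|Q)\le u(0).$$

Equality holds exactly when $\xi$ has law $\pi_\tau$. ∎
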